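# Exact Regge quantization of the mesonic spectrum in two-dimensional QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive an exact quantization condition for the mesons of planar two-dimensional QCD, valid for every massive level and for arbitrary quark masses, zero included. The meson mass enters only through the classical action, and the correction to the Bohr–Sommerfeld rule is given by a convergent series with an explicit kernel. The Regge law follows, with an error bound independent of the quark masses. For massive quarks we also prove that the $n$-th wave function has exactly $n$ nodes.

&nbsp;

Two-dimensional QCD is the simplest gauge theory in which the formation of a Regge trajectory can be followed in detail. For infinitely many colours, 't Hooft [1] reduced the meson problem to one integral equation. The same equation governs the small oscillations of the quark bilocals, which generate a $W_\infty$ algebra [2]. E. Abdalla and M.C.B. Abdalla [3] found such an algebra in the bosonized massless theory. From the singlet currents they obtained a tower with $M^2\sim n$, leaving open the precise spectrum and its corrections.

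Much has been learned about this spectrum. The logarithmic and constant terms of the Regge law were computed in [4]. Fateev, Lukyanov and Zamolodchikov [5] obtained a systematic large-$n$ expansion from a Baxter equation, and their method now covers arbitrary masses [6]. Separate expansions exist for heavy quarks [7]. The determinant identities behind the Baxter method were recently proved [8] (see also [9]), as was the non-degeneracy of the levels [9]. The expansions themselves are formal asymptotic series, each tied to one regime. The remainder estimates that we know of concern the special mass at which the operator becomes $\sqrt{-\partial^2}$ on an interval [10].

Here we replace these series by an exact condition, eq. (27), which holds down to the ground state. It implies the mass-independent bound (28) and the expansion (30), and it leads to a nodal theorem. We work at $N=\infty$ throughout. The harmonic extension of the wave function goes back to Hildebrandt and Lewy [11], and reductions to half-line equations of the type (17) are known for convolution operators [12]. Our operator is not a convolution. The new step is to use the complex classical action as a conformal coordinate, which makes such a reduction possible.

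We measure masses in units of $g/\sqrt\pi$, with $g^2$ the 't Hooft coupling, and put $\mu=M^2$, $\alpha_j=m_j^2-1$. The equation is

$$
\mu\,\phi(x)=\Big(\frac{\alpha_1}{x}+\frac{\alpha_2}{1-x}\Big)\phi(x)-{\rm P}\!\!\int_0^1\frac{\phi(y)\,dy}{(x-y)^2}. \tag{1}
$$

The operator is defined by closing, from $C_c^\infty(0,1)$, the form

$$
\int_0^1\Big(\frac{m_1^2}{x}+\frac{m_2^2}{1-x}\Big)\phi^2\,dx+\frac12\int_0^1\!\!\int_0^1\frac{(\phi(x)-\phi(y))^2}{(x-y)^2}\,dx\,dy. \tag{2}
$$

Its spectrum $\mu_0\le\mu_1\le\dots$ is discrete [13]. By the min–max principle it is continuous in $m_j\ge0$, and $\mu_0\ge(m_1+m_2)^2$. Until further notice $m_j>0$, and $\phi$ is a real eigenfunction.

We first need the behaviour at the end points. With $\theta=\log\frac{x}{1-x}$ and $\nu=-i\partial_\theta$, eq. (1) becomes [5,6]

$$
(\pi\nu\coth\pi\nu+\alpha_1)\,\phi=\big[\mu x(1-x)+(\alpha_1-\alpha_2)x\big]\phi. \tag{3}
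$$

The form domain is $H^{1/2}(d\theta)$, so (3) puts $\phi$ in every $H^k(d\theta)$. The symbol on the left vanishes at $\pm i\beta$, with $0<\beta<1$, and its other zeros are imaginary with modulus greater than 1. Its Green function is therefore a multiple of $e^{-\beta|\theta|}$ plus $O(e^{-(1+\epsilon)|\theta|})$ at large $|\theta|$. The bracket is $O(e^\theta)$ as $\theta\to-\infty$. Iterating twice, we get

$$
\phi=c\,x^\beta+O(x^{1+\epsilon}),\qquad x\to0. \tag{4}
$$

This expansion may be differentiated, and it is locally uniform in the masses. The end $x=1$ is analogous.

Consider now, for ${\rm Im}\,z>0$,

$$
f(z)=\frac1\pi\int_0^1\frac{\phi(x)\,dx}{x-z},\qquad 
q(z)=\frac1\pi\Big(\mu-\frac{\alpha_1}{z}-\frac{\alpha_2}{1-z}\Big)=\frac{\mu(z-z_1)(z-z_2)}{\pi z(z-1)}. \tag{5}
$$

The function $f$ is real on the real axis outside $[0,1]$. Its derivative is $O(z^{-2})$ at infinity and $O(|z|^{\beta-1})$ at the origin. For $\mu\ge(m_1+m_2)^2$ the turning points $z_1<z_2$ are real, with $z_1<1$ and $z_2>0$. The signs of $z_1$ and $1-z_2$ are those of $\alpha_1$ and $\alpha_2$.

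Let $S$ be the primitive of $q$ which is real on $(0,1)$ and has ${\rm Re}\,S(z_1)=0$. On the real axis we write $X={\rm Re}\,S$. We have ${\rm Im}\,S=-\alpha_1$ for $x<0$ and ${\rm Im}\,S=-\alpha_2$ for $x>1$. Equation (1) takes a form with constant coefficients,

$$
df=-\phi\,dS+i\,d\phi\qquad\text{on }(0,1). \tag{6}
$$

The action between the turning points is

$$
\ell(\mu)=X(z_2)=\frac1\pi\Big[\mu(z_2-z_1)-\alpha_1\log\Big|\frac{z_2}{z_1}\Big|-\alpha_2\log\Big|\frac{1-z_1}{1-z_2}\Big|\Big], \tag{7}
$$

where a term with $\alpha_j=0$ is omitted. It increases with $\mu$, since $\ell'=(z_2-z_1)/\pi$.

The action is also positive. This is clear if both $\alpha_j\ge0$. Otherwise we may take $\alpha_1<0$ and $\alpha_1\le\alpha_2$. At the smaller value $\mu=m_2^2-m_1^2$ we have $z_2=-z_1=z$, and $\pi\ell=\mu\big[2z-(1-z^2)\log|\frac{1+z}{1-z}|\big]>0$. For equal masses, $\ell\to0$ as $\mu\to0$.

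We shall deform contours onto the set ${\rm Re}\,S=0$. Since $q$ has no zeros in the open half-plane, this set consists of smooth arcs along which ${\rm Im}\,S$ is strictly monotonic. One arc ends at infinity, one at each simple zero of $X$, and two at $z_1$ if $\alpha_1\ne0$.

The zeros of $X$ follow from the sign of $q$ and from $\ell>0$. There is one at $\xi<0$ and one at $\eta\in(0,1)$, and one of these two is $z_1$. (If $\alpha_1=0$, then $\xi=\eta=0$.) If $\alpha_2>0$, there is one more zero on each side of $x=1$.

At all these points ${\rm Im}\,S\le h\equiv\max(0,-\alpha_1)={\rm Im}\,S(z_1)$. Hence the arc which leaves $z_1$ with increasing ${\rm Im}\,S$ runs to infinity. The arc from the zero in $(z_2,1)$ has ${\rm Im}\,S<0$ and cannot cross the previous one, so it ends at the zero beyond 1. The remaining arc $\sigma$ joins $\eta$ to $\xi$. We thus have two paths to infinity on which $S=iy$: the path $\Gamma_0$ from $\eta$, with $y\ge0$, and the path $\Gamma_1$ from $\xi$, with $y\ge-\alpha_1$. They differ by $\sigma$.

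For imaginary $s$ we define

$$
\Lambda_1(s)=\int_{-\infty}^0e^{sX}df,\qquad \Lambda_2(s)=\int_1^\infty e^{s(\ell-X)}df,\qquad \Phi(s)=\int_0^1\phi\,e^{sS}dS. \tag{8}
$$

The reflection $x\to1-x$ exchanges the labels 1 and 2, so it suffices to study $\Lambda=\Lambda_1$, with $\alpha=\alpha_1$. Put $\omega=e^{sS}df$ and $\bar\omega=e^{s\bar S}d\bar f$. For $s\in i\mathbb R_+$ the factor $e^{sS}$ is bounded in the upper half-plane, so $\omega$ integrates to zero over the real axis. With (6), this gives

$$
e^{-i\alpha_1s}\Lambda_1(s)+e^{(\ell-i\alpha_2)s}\Lambda_2(-s)=(1+is)\Phi(s). \tag{9}
$$

To continue $\Lambda$ in $s$, split it as $\Lambda^{\rm out}+\Lambda^{\rm in}$, the integrals over $(-\infty,\xi)$ and $(\xi,0)$. Cauchy's theorem gives

$$
e^{-i\alpha s}\Lambda^{\rm out}=-\int_{\Gamma_1}\omega, \tag{10a}
$$

$$
e^{-i\alpha s}\Lambda^{\rm in}=-\int_0^\eta\omega-\int_\sigma\omega,\qquad e^{i\alpha s}\Lambda^{\rm in}=-\int_0^\eta\bar\omega-\int_\sigma\bar\omega. \tag{10b}
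$$

By (6), we have $(s+i)\omega+(s-i)\bar\omega=-2\,d(\phi e^{sS})$ on $(0,1)$. Introducing

$$
C(s)=\cos\alpha s+\frac{\sin\alpha s}{s}, \tag{11}
$$

we obtain from (10b)

$$
2sC\Lambda^{\rm in}=2\phi(\eta)-\int_\sigma\big[(s+i)\omega+(s-i)\bar\omega\big].
$$

Thus $C\Lambda^{\rm in}$ is entire, and $\int_0^\eta\omega$ is meromorphic. Treating the other end in the same way, we see that $\Phi$ is meromorphic in the whole plane.

The function $\Lambda^{\rm out}$ is analytic and bounded for ${\rm Re}\,s>0$ by its definition, and for ${\rm Im}\,s>0$ by (10a). By reflection, $C\Lambda$ is analytic in the plane cut along the negative axis. It is continuous up to the cut and bounded near 0. For ${\rm Im}\,s\ge0$,

$$
2sC\Lambda=2\phi(\eta)-(s+i)\int_{\Gamma_0}\omega-(s-i)\int_\sigma\bar\omega-(s-i)e^{2i\alpha s}\int_{\Gamma_1}\omega. \tag{12}
$$

Since $\int|df|$ is finite on each path, we have three bounds for ${\rm Im}\,s\ge0$:

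$$
C\Lambda=O(e^{h\,{\rm Im}\,s}); \tag{13a}
$$

$$
e^{-i\alpha s}\Lambda=O(1)\quad\text{if }\alpha\ge0,\ {\rm Re}\,s\le0;\qquad \Lambda=O(1)\quad\text{if }\alpha<0,\ {\rm Re}\,s\ge0. \tag{13b}
$$

The first follows from (12). The second follows from (10), since $S\ge0$ on $(0,\eta)$ when $\alpha\ge0$. The third follows from (8), since $X\le0$ on the negative axis when $\alpha<0$.

The dependence on each quark mass can now be collected in one function. Define

$$
\tau(p)=\frac{C(ip)^{\pm1}e^{-\alpha p}}{1+p},\qquad T(s)=\exp\Big[\frac s\pi\int_0^\infty\frac{\log\tau(p)}{p^2+s^2}\,dp\Big],\qquad 
J=\begin{cases}T,&\alpha\ge0,\\ CT,&\alpha<0,\end{cases} \tag{14}
$$

with the upper sign for $\alpha\ge0$ and the lower sign for $\alpha<0$. The product $(1+p)\tau(p)$ lies between two positive constants. Hence $T$ is analytic in ${\rm Re}\,s>0$, with $|T|$ comparable to $|1+s|^{-1/2}$, and $|T(ip)|^2=\tau(|p|)$. It follows that

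$$
J(s)J(-s)=\frac{C(s)e^{i\alpha s}}{1-is}\quad(s\in i\mathbb R_+),\qquad J(0)=m,\qquad J(i)=\frac{e^{-i\delta}}{\sqrt2}, \tag{15a}
$$

$$
\delta=\frac1\pi\int_0^1\log\frac{\tau(p)}{\tau(1/p)}\,\frac{dp}{1-p^2}. \tag{15b}
$$

For $\alpha=0$ one finds $\delta=\pi/8$. For $\alpha\ge0$ we can write $2p\tau=1+e^{-2\alpha p}\frac{p-1}{p+1}$, which gives $\pi/8\le\delta\le\pi/4$ and $tJ(t)^2\le1$.

We also need $J(t)$ to be bounded on $t>0$, locally uniformly in $\alpha\ge-1$. For $\alpha\ge0$ this follows from $\tau\le m^2$. For $-1\le\alpha<0$ we have

$$
C(ip)\ge{\rm const}\,\frac{m^2+p^2}{1+p^2}\cosh\alpha p,\qquad |C(t)|\le{\rm const}\,\frac{m^2+t^2}{1+t^2}.
$$

The first inequality gives $T(t)\le{\rm const}\,\sqrt{1+t}/(m+t)$, and the second then bounds $J$. By dominated convergence, $J(t)$ and $\delta$ are continuous in $\alpha\ge-1$.

Now set $Y_j=C_j\Lambda_j/J_j$ for ${\rm Re}\,s\ge0$. By (15a) and (9), $Y_1$ continues into the upper left quadrant as

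$$
\begin{aligned}
Y_1(s)&=(1-is)e^{-i\alpha_1s}J_1(-s)\Lambda_1(s)\\
&=J_1(-s)\Big[(1+s^2)\Phi(s)-(1-is)e^{(\ell-i\alpha_2)s}\Lambda_2(-s)\Big],
\end{aligned} \tag{16}
$$

and into the lower one by reflection. The first line and (13) show that $Y_1$ is analytic in the cut plane, bounded near 0, and $O(|s|^{1/2})$ at infinity. In the second line $\Phi$ is real on the real axis, so that

$$
{\rm Im}\,Y_1(-t+i0)=-tJ_1(t)J_2(t)e^{-t\ell}\,Y_2(t).
$$

Subtracting the Cauchy integral of this discontinuity leaves an entire function which is $O(|s|^{1/2})$, hence a real constant. Therefore $Y_1-KY_2$ and $Y_2-KY_1$ are constants, where

$$
(KY)(s)=\int_0^\infty\frac{\rho(t)Y(t)}{s+t}\,dt,\qquad \rho(t)=\frac t\pi\,J_1(t)J_2(t)\,e^{-t\ell}. \tag{17}
$$

The meson mass appears here only through $\ell$. We now study $K$ for arbitrary $\ell>0$ and $m_j\ge0$.

We first show that $K$ is a contraction. Let $F$ be the Laplace transform of a real $u\in C_c^\infty(0,\infty)$. We claim that

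$$
\frac1\pi\int_0^\infty tJ(t)^2F(t)^2\,dt\le\|u\|^2. \tag{18}
$$

For $\alpha\ge0$ this follows from $tJ^2\le1$ and Hilbert's inequality. For $-1<\alpha<0$, the function $B=(1-is)e^{-i\alpha s}CT^2$ is analytic and bounded in the first quadrant. It has modulus 1 on $i\mathbb R_+$, by (15a), and ${\rm Im}\,B(t)=-tJ(t)^2$ on $\mathbb R_+$. Rotating $\int_0^\infty BF^2dt$ to the imaginary axis and using Plancherel's theorem gives (18). The case $\alpha=-1$ follows by Fatou's lemma.

Since $2|J_1J_2|\le J_1^2+J_2^2$, the operator $\hat K_\ell$ on $L^2(dt)$ with kernel $\sqrt{|\rho(s)\rho(t)|}/(s+t)$ has norm at most 1 for $\ell=0$. For $\ell>0$ it equals $e^{-t\ell/2}\hat K_0e^{-t\ell/2}$. It is positive with finite trace $\int|\rho|\,dt/2t$, so its norm is attained, and is therefore less than 1. As $\hat K_\ell$ dominates $K$, the series

$$
Y_\pm=\sum_{k\ge0}(\pm K)^k\,1,\qquad Y_\pm=1\pm KY_\pm, \tag{19}
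$$

converge geometrically for every $\ell>0$. They give the only solutions in $L^2(|\rho|dt)$. Since $\rho=O(t)$ at the origin, $Y_\pm$ are bounded in the cut plane, and they tend to 1 at infinity. The bound on $J$ makes them jointly continuous in $(\ell,m_1,m_2)$.

There is also an estimate which does not involve the masses. For a real unit vector $v$, the function $E(\ell)=\langle v,\hat K_\ell v\rangle$ is analytic and bounded by 1 in ${\rm Re}\,\ell>0$. For real $\ell$ its derivative is $-\frac12\langle e,v\rangle^2$, with $e=\sqrt{|\rho|}$. The Schwarz–Pick lemma gives $|E'|\le(1-E^2)/2\ell\le(1-E)/\ell$, that is,

$$
\langle e,v\rangle^2\le\frac2\ell\,\langle v,(1-\hat K_\ell)v\rangle .
$$

Taking $v$ proportional to $(1-\hat K_\ell)^{-1}e$, and estimating (19) term by term, we find

$$
|Y_\pm(i)-1|\le\langle e,(1-\hat K_\ell)^{-1}e\rangle\le\frac2\ell. \tag{20}
$$

As is usual for kernels of this type [14], the functions $Y_\pm$ satisfy a Wronskian relation and a differential system:

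$$
Y_+(s)Y_-(-s)+Y_-(s)Y_+(-s)=2, \tag{21a}
$$

$$
\partial_\ell Y_\pm=\frac s2(Y_\pm-Y_\mp)\mp wY_\pm,\qquad w=\frac12\int_0^\infty\rho\,(Y_++Y_-)\,dt. \tag{21b}
$$

In (21a) the discontinuities of the two terms cancel, so the left side is a bounded entire function, equal to 2 at infinity. For (21b), apply $1\mp K$ to both sides and use $K(tY)=\int\rho Y\,dt-sKY$. Both sides become $\mp K(tY_\pm)$.

Two consequences will be needed. First,

$$
Y_\pm(t)>0\qquad\text{for }t>0. \tag{22}
$$

Indeed, this holds for large $\ell$. Suppose that one of the two functions vanishes at some largest $\ell$. Its $\ell$-derivative is non-negative there, so by (21b) the other function vanishes too. The solution of the linear system would then be zero, which is false.

Second, define

$$
\Theta_\pm(\ell)=\ell+\delta_1+\delta_2-2\arg Y_\pm(i), \tag{23}
$$

where the argument is continuous and vanishes at $\ell=\infty$. At $s=i$, eq. (21a) reads ${\rm Re}\,(Y_+\overline{Y_-})=1$. Together with (21b), this gives

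$$
\Theta_\pm'=|Y_\pm(i)|^{-2}>0,\qquad |\Theta_+-\Theta_-|<\pi. \tag{24}
$$

We return to the eigenfunction, with $m_j>0$. By (17) and (19),

$$
Y_1=A_+Y_++A_-Y_-,\qquad Y_2=A_+Y_+-A_-Y_-, \tag{25}
$$

with real constants $A_\pm$. They cannot both vanish, for then $\Lambda_1$, $\Lambda_2$ and $\Phi$ would all vanish. At least one of these is a Fourier transform in a monotonic variable: $\Lambda_j$ if $\alpha_j\ge0$, and $\Phi$ if both $\alpha_j<0$. This would force $\phi=0$.

At $s=i$ the right side of (9) vanishes. Since $C_j(i)=e^{\alpha_j}$, we get

$$
e^{-i\delta_1}Y_1(i)+e^{i\ell+i\delta_2}\,\overline{Y_2(i)}=0. \tag{26}
$$

Taking moduli gives $0=|Y_1(i)|^2-|Y_2(i)|^2=4A_+A_-$. The eigenspace is thus mapped linearly and injectively into the union of two lines, which recovers the non-degeneracy proved in [9]. The phase of (26) gives $\Theta_\pm(\ell(\mu_n))=\pi(k_n+1)$. Here $k_n$ is an integer, even if $A_+\ne0$ and odd if $A_-\ne0$, and the sign is $(-1)^{k_n}$.

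It remains to show that $k_n=n$. By (24), at most one integer can satisfy this relation at a given $\ell$, and $k_n$ increases strictly with $n$. By continuity, $k_n$ does not depend on the masses. We may therefore take $\alpha_1=\alpha_2=0$, where $\ell=\mu/\pi$ and $\rho>0$.

The ground state is positive, and

$$
Y_1(0)=\frac{m_1}\pi\int_0^1\frac{\phi\,dx}{x},\qquad Y_2(0)=\frac{m_2}\pi\int_0^1\frac{\phi\,dx}{1-x},
$$

so $k_0$ is even. Since ${\rm Im}\,Y_+(i)<0$, we have $\Theta_+>0$, and hence $k_0\ge0$. Thus $k_n-n$ is non-negative and non-decreasing.

On the other hand, the form (2) is now at most $\pi\|\phi\|\,\|\phi'\|$. The trial functions $\sin\pi x,\dots,\sin(n+1)\pi x$ then give $\ell(\mu_n)\le\pi(n+1)$. By (20), $k_n+1\le n+\frac54+o(1)$, so $k_n\le n$ for large $n$. Hence $k_n=n$ for all $n$.

Finally, all the quantities involved are continuous as $m_j\to0$, provided $\mu_n$ stays positive. We have proved our main result.

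*For all $m_1,m_2\ge0$ and all $n\ge0$, the squared mass $\mu_n$ is the unique solution $\mu>(m_1+m_2)^2$ of*

$$
\boxed{\ \ell(\mu)+\delta_1+\delta_2-2\arg Y_{\pm}\big(i;\ell(\mu)\big)=\pi(n+1),\qquad \pm=(-1)^n,\ } \tag{27}
$$

*with $\ell$, $\delta_j$ and $Y_\pm$ given by (7), (15b) and the convergent series (19). The only exception is the massless pion, $n=0$ with $m_1=m_2=0$, for which $\mu_0=0$.*

The formulae for $Y_j(0)$ also reproduce the parity relation of Callan, Coote and Gross [15].

Writing $\ell_n=\ell(\mu_n)$, we obtain from (20) the Regge law in a form which is uniform in the quark masses:

$$
\big|\ell_n+\delta_1+\delta_2-\pi(n+1)\big|\le2\arcsin\frac2{\ell_n}\qquad\text{whenever }\ell_n\ge2. \tag{28}
$$

Since $\delta$ is bounded on $\alpha\ge-1$, the error is $O(1/n)$ with an absolute constant. This one estimate covers the chiral, heavy–light and non-relativistic regimes, and all the crossovers between them.

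The order $1/n$ cannot be improved uniformly. For $\alpha_j\ge0$ we have $-{\rm Im}\,Y_+(i)\ge\int\rho\,dt/(1+t^2)$, and $\rho\to e^{-t\ell}/2\pi$ as both masses grow.

At fixed masses, expanding (7) in (28) gives

$$
M_n^2=\pi^2(n+1)-\pi(\delta_1+\delta_2)+\sum_{j=1,2}\alpha_j\Big(1+\log\frac{\pi^2n}{|\alpha_j|}\Big)+O\Big(\frac{\log n}n\Big). \tag{29}
$$

This proves the asymptotic law of [4], including the massless case considered in [3].

For fixed $m_j>0$ one can go to any order. The odd part of $\log\tau(p)$ is $-\alpha p-{\rm artanh}\,p$. Splitting the integral in (14) shows that, near $t=0$, $\log J$ is an analytic function plus $t\log t$ times another analytic function. In particular,

$$
\log\frac{J(t)}m=\frac t\pi\,(m^2\log t+b)+O(t^2),\qquad b=\lim_{\epsilon\to0}\Big[\int_\epsilon^\infty\log\frac{\tau(p)}{\tau(0)}\,\frac{dp}{p^2}-m^2\log\epsilon\Big].
$$

We have $\|\hat K_\ell\|=O(1/\ell)$ and $\int|\rho|\,dt=O(\ell^{-2})$, so the terms of (19) beyond the $k$-th contribute $O(\ell^{-k-2})$ at $s=i$. Rescaling $t\to t/\ell$ in the remaining terms gives a complete asymptotic expansion in $1/\ell$ and $\log\ell$. With $\ell=\ell_n$ and $\gamma$ Euler's constant, it begins

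$$
\begin{aligned}
\ell+\delta_1+\delta_2={}&\pi(n+1)-\frac{2m_1^2m_2^2}{3\pi^2\ell^3}\\
&-(-1)^n\frac{2m_1m_2}{\pi\ell^2}\Big\{1+\frac2{\pi\ell}\Big[(m_1^2+m_2^2)\big(\tfrac32-\gamma-\log\ell\big)+b_1+b_2\Big]\Big\}+O\Big(\frac{\log^2\ell}{\ell^4}\Big).
\end{aligned} \tag{30}
$$

Two checks are available. For $\alpha_j=0$ we have $b_j=-1$, $\delta_j=\pi/8$ and $\ell=2\pi\lambda$ in the notation of [5]. Then (30) agrees term by term with the expansion displayed in the introduction of that paper.

For infinitely heavy quarks, $\delta_j=\pi/4$ and $\rho=e^{-t\ell}/2\pi$. The solution of (19) is then $\sqrt{s\ell/\pi}\,e^{s\ell/2}$ times the Macdonald function of argument $s\ell/2$, with index $2/3$ for $Y_+$ and $1/3$ for $Y_-$. Condition (27) becomes ${\rm Ai}'(-\zeta)=0$ or ${\rm Ai}(-\zeta)=0$, with $\zeta=(3\ell/4)^{2/3}$. This is the exact spectrum of the non-relativistic linear potential.

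We turn to the wave functions, taking $m_j>0$. Sturm's theorem does not apply to the non-local operator (1). Courant-type arguments [11,16] bound the number of nodes from above, by $2n$ in the case $\alpha_j=0$, and we know of no earlier proof of the exact count. We start from a Pohozaev-type identity,

$$
\pi f'(z)^2+q(z)\int_0^1\frac{\phi(x)^2\,dx}{(x-z)^2}=\frac{\mu\,\|\phi\|^2}{\pi z(z-1)}. \tag{31}
$$

To prove it, note that on $(0,1)$ the two terms on the left have imaginary parts $\mp\pi q\,(\phi^2)'$, by (6). On the rest of the axis both terms are real. Their sum is therefore rational, with at most simple poles at 0 and 1, by (4). Its behaviour at infinity fixes it.

At a zero $x_0\in(0,1)$ of $\phi$ we have $f'=i\phi'$, and (31) gives

$$
\pi\phi'(x_0)^2=q(x_0)\int_0^1\frac{\phi(x)^2\,dx}{(x-x_0)^2}+\frac{\mu\,\|\phi\|^2}{\pi x_0(1-x_0)}. \tag{32}
$$

*Every zero in the classically allowed region $q\ge0$ is therefore simple.*

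Moreover, if $\alpha_1\le0$, the coefficient $c$ in (4) does not vanish. Otherwise $f'$ would be bounded near 0, and the residue of (31) there would give $\alpha_1\int\phi^2dx/x^2=\mu\|\phi\|^2$, which is impossible.

If $\alpha=\alpha_1>0$, there is a forbidden interval $(0,z_1)$. The function $S$ maps the region bounded by $[\xi,z_1]$ and $\sigma$ onto the half-strip ${\rm Re}\,S>0$, $-\alpha<y={\rm Im}\,S<0$. There $U={\rm Im}\,f$ is bounded and harmonic. It vanishes at $y=-\alpha$ and satisfies $\partial_yU+U=0$ at $y=0$, by (6). Separation of variables gives $\phi=\sum_kc_ke^{-\kappa_kS}$, where the $\kappa_k$ are the positive zeros of $C$.

The $c_k$ are the residues of $\int_0^\eta\phi\,e^{sS}dS$. By (10) and (6),

$$
e^{-i\alpha s}\,\frac{J_1Y_1}{C}=(1+is)\int_0^\eta\phi\,e^{sS}dS-i\phi(\eta)-\int_{\Gamma_0}\omega .
$$

Using $\tan\alpha\kappa_k=-\kappa_k$, we find

$$
c_k=\frac{\kappa_k\,J_1(\kappa_k)\,Y_1(\kappa_k)}{1+\alpha+\alpha\kappa_k^2}. \tag{33}
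$$

By (22) and (25), all these coefficients are non-zero and have the same sign. Hence $\phi$ has no zero in $(0,z_1]$, and again $c\ne0$. The same arguments apply at $x=1$.

The eigenvalue is simple, so $\phi$ and $c$ can be chosen continuous in the masses, with $\phi$ continuous in every $H^k(d\theta)$. All interior zeros are simple, and by (4) none can approach an end point. Their number is thus independent of the masses, and we count it at $\alpha_1=\alpha_2=0$.

In this case $S=\ell x$, and (9) can be inverted. The inverse Fourier transform of the principal value of $1/(|p|-1)$ is

$$
-\sin|S|+\frac1\pi\int_0^\infty\frac{t\,e^{-t|S|}}{1+t^2}\,dt .
$$

Normalizing $\phi$ by $Y_1=Y_\pm$ and using (27), we get

$$
\phi=\sqrt2\,|Y_\pm(i)|\sin(S+\chi)-R(S),\qquad R(S)=r(S)\pm r(\ell-S), \tag{34a}
$$

$$
r(S)=\frac1\pi\int_0^\infty\frac{tJ(t)Y_\pm(t)}{1+t^2}\,e^{-tS}dt,\qquad \chi=\frac\pi8-\arg Y_\pm(i)=\frac{\pi(n+1)-\ell}2. \tag{34b}
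$$

By (22), on $(0,\ell/2)$ the function $R$ is positive, strictly convex and smaller than $R(0)$. The condition $\phi(0)=0$ shows that $\sin\chi>0$ and that $R(0)$ does not exceed the amplitude of the sine. Since ${\rm Im}\,Y_\pm(i)$ has a fixed sign, we have $-\pi<\chi<9\pi/8$, and therefore $0<\chi<\pi$. Also $r'(0^+)=-\infty$, so $\phi$ starts out positive.

On $(0,\ell/2)$ it follows that $\phi<0$ wherever the sine is non-positive. On each positive arch of the sine, $\phi$ is strictly concave and takes a positive value. Using the symmetry about $\ell/2$, we conclude that $\phi$ has as many zeros in $(0,\ell)$ as the sine, namely $n$. This proves our second result.

*For all $m_1,m_2>0$, the $n$-th meson wave function has exactly $n$ zeros in $(0,1)$. They are simple and lie in the classically allowed region.*

The linear tower found in [3] is thus the leading term of an exact quantization rule, whose correction is governed by the linear system (21b) in the action variable. Our results do not decide whether the theory is integrable at finite $N$. It also remains to be understood whether (21b) has a direct meaning within the $W_\infty$ algebra of bilocals.
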